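# On Recovering the Simple Homotopy Type of Spacetime from a Causal Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Major, Rideout and Surya recover the homology of a globally hyperbolic spacetime from the nerve of a thickened antichain in a sprinkled causal set. Their antichain has to be selected with the help of the embedding. We remove this requirement and strengthen the conclusion. A rule which uses only the order turns an arbitrary inextendible antichain into one whose nerve has, with high probability, the simple homotopy type of the compact Cauchy surface. In $3+1$ dimensions this determines a spatially orientable spacetime manifold up to diffeomorphism. At density $\rho$ the result holds for all thickenings between constant multiples of $\log\rho$ and of $\rho$, and the order $\log\rho$ cannot be lowered. We also show that some antichains need only a bounded thickening, even in product spacetimes of infinite spatial volume.

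## 1 Introduction

A discrete theory of spacetime has to explain where the global shape of space is stored. In causal set theory the only available structure is a locally finite partial order, or causet [1, 2]. A causet is compared with a spacetime by sprinkling points into the spacetime at density $\rho$ and retaining their causal relations. No cells or neighbourhoods come with these points, so any topology must be built from the order.

The Hauptvermutung of the theory asserts that a causet determines its continuum approximation on large scales. Braun has shown that the laws of the sampled orders of all sizes determine a spacetime up to isometry [3]. Madsen obtains an approximate isometry between the interiors of two spacetimes into which one causet has well-conditioned embeddings [4]. These are uniqueness statements. Our subject is the constructive problem of obtaining, from one causet, a finite complex with the topology of the spacetime.

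The closest earlier work is that of Major, Rideout and Surya [5]. They thicken an inextendible antichain $A$ by $n$ elements and form a nerve $\mathcal N_n(A)$. They argue that it has the homology of the spacetime with high probability, provided that $A$ lies in a Cauchy surface of large "convexity volume", that several scales are widely separated, and that space is sufficiently compact. The construction was later studied numerically [6] and inspired a spatial distance function [7]. The main question left open in [5] is how to find a suitable antichain without consulting the manifold. Moreover, homology is a weak invariant: it does not separate $S^3$ from the Poincaré sphere.

We answer this question by smoothing an arbitrary antichain, counting related *pairs* of elements to its future. The nerve of the smoothed antichain has the simple homotopy type of the Cauchy surface for $\beta_d\log\rho\le n\le c\rho$, where $\beta_d$ depends only on the dimension (Theorem 2). This holds simultaneously for all initial antichains in a given compact region, including ones whose own nerve is wrong at every thickening. The logarithm is necessary for this statement (Theorem 3). Nevertheless, antichains which bend around the rare defects of the sprinkling work at bounded $n$, with no condition on the spatial volume (Theorem 4).

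Several ingredients come from elsewhere. We treat the nerve as a Dowker complex [8] and prove a two-sample, simple homotopy version of Latschev's theorem on Vietoris–Rips complexes [10, 11]. Persistence stability for Dowker complexes [12] would not suffice, since we need a single complex. Our proof adapts the crushing argument of Hausmann and Latschev [9, 10], using dominated vertices [13]. That thickening has a smoothing effect was noted qualitatively in [5]. We make this precise through Geroch's volume functions [14] and their differentiability, due to Chruściel, Grant and Minguzzi [15]. The logarithmic obstruction resembles that for nearest neighbour graphs [16], and the bending argument is the Lipschitz percolation of [17].

Section 2 fixes notation and Section 3 gives the constructions. Section 4 contains the continuum results, and Section 5 the main theorem. Section 6 treats small thickenings, and Section 7 lists what remains open. A table of symbols is appended.

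## 2 Preliminaries

**The Causal Set:** For a subset $X$ of a causet $(C,\prec)$, $\mathrm{Fut}(X)$ and $\mathrm{Past}(X)$ are its strict future and past. The sets $\mathrm{IFut}(X)$ and $\mathrm{IPast}(X)$ also include $X$. A *past set* is a set $D$ with $\mathrm{Past}(D)\subset D$. An antichain $A$ is *inextendible* if $\mathrm{IFut}(A)\cup\mathrm{IPast}(A)=C$.

**The Spacetime:** $(M,g)$ is smooth, connected and globally hyperbolic, of dimension $d\ge2$. Except in Theorem 4(b), its Cauchy surface $\Sigma$ is compact. We fix a smooth splitting $M=\mathbb R\times\Sigma$ in which $\partial_t$ is future timelike and the slices are spacelike Cauchy surfaces [18]. We write $\mathrm{dist}$ for the distance of a fixed Riemannian product metric.

**The Sprinkling:** $C\subset M$ is a Poisson process of intensity $\rho\,\mathrm{vol}$, ordered by the causal relation. For any point $p\in M$ we put $\mathrm{IPast}(p)=C\cap J^-(p)$. If $|\psi|\le1$ and $\psi$ vanishes outside a set of volume at most $v$, Bernstein's inequality gives

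$$\mathbb P\Big(\Big|\sum_{y\in C}\psi(y)-\rho\int\psi\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2\rho v+a}\Big).\tag{1}$$

The positive constants $b,c$ may depend on the spacetime and on other fixed continuum data, but not on $\rho$, $n$ or an antichain. Constants with a subscript $d$, and those implied by $O(\eta)$ below, depend on $d$ alone.

**Simple Homotopy:** Finite complexes have the same *simple homotopy type*, written $\simeq_s$, if they are connected by elementary collapses and expansions. This implies homotopy equivalence. The type does not depend on the triangulation [19]. We use four facts.

* **(H1)** If the link of a vertex $v$ is collapsible, for example a cone, then the complex collapses onto the subcomplex obtained by deleting $v$. Indeed, one joins $v$ to each collapse of the link and then collapses the remaining edge.
* **(H2)** Suppose a finite complex is covered by finitely many subcomplexes, all of whose nonempty intersections are contractible. Then it has the simple homotopy type of the nerve of the cover [20, Theorem 4.3].
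* **(H3)** Given a relation between finite sets $X$ and $Y$, let $\mathcal D_X$ be the complex of nonempty subsets of $X$ with a common neighbour in $Y$, and define $\mathcal D_Y$ symmetrically. Then $\mathcal D_X\simeq_s\mathcal D_Y$ [20, Theorem 4.4].
* **(H4)** Closed orientable 3-manifolds of the same simple homotopy type are homeomorphic, and hence diffeomorphic. This follows from theorems of Turaev and Kwasik–Schultz together with geometrisation [21].

## 3 The Nerve and the Smoothed Antichain

We first recall the construction of [5]. For an inextendible antichain $A$ and an integer $n\ge1$, put

$$\nu_A(p)=|\mathrm{IPast}(p)\cap\mathrm{IFut}(A)|,\qquad \mathsf T_n(A)=\{p\in\mathrm{IFut}(A):\nu_A(p)\le n\}.$$

Let $\mathsf M_n(A)$ be the set of maximal elements of $\mathsf T_n(A)$. The *shadow* of $m\in\mathsf M_n(A)$ is $A\cap\mathrm{IPast}(m)$. The nerve $\mathcal N_n(A)$ has vertex set $\mathsf M_n(A)$, and a finite set of vertices is a simplex when their shadows have a common element.

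Some antichains give the wrong answer however $n$ is chosen.

**Claim 1.** *Suppose that the set $E$ of elements unrelated to $a\in C$ is finite. Then $B=\{a\}\cup\max E$ is an inextendible antichain, and $\mathcal N_n(B)$ is a disjoint union of simplices for every $n$.*

**Proof.** Every element is comparable with $a$ or lies in $\mathrm{IPast}(\max E)$, so $B$ is inextendible. A successor of a member of $\max E$ lies neither in $E$ nor in $\mathrm{IPast}(a)$. Hence $\mathrm{Fut}(B)=\mathrm{Fut}(a)$. The vertices in $\mathrm{IFut}(a)$ all have $a$ in their shadows and span a simplex. Any other vertex belongs to $B$ and has no vertex above it, so it is isolated. $\square$

In a metric product $\mathbb R\times\Sigma$ the claim applies to every element $a$. The resulting nerves have no homology in positive degree, whereas $H_{d-1}(\Sigma;\mathbb Z_2)\ne0$. An arbitrary antichain must therefore be modified before it is used.

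For a past set $D$, let

$$A(D)=\min\big(C\setminus\mathrm{Past}(D)\big).$$

Call $D$ *bounded* if it contains all elements to the past of one Cauchy surface and none to the future of another.

**Claim 2.** *If $D$ is bounded, then $A(D)$ is an inextendible antichain containing $\max D$, and $C\setminus D\subset\mathrm{IFut}(A(D))$.*

**Proof.** We have $C\setminus\mathrm{Past}(D)=\max D\cup(C\setminus D)$, and the members of $\max D$ are minimal in this set. The causal region between a point and a Cauchy surface is compact and contains finitely many elements. So each element of $D$ lies in $\mathrm{IPast}(\max D)$, and each element of $C\setminus D$ lies in $\mathrm{IFut}(\min(C\setminus D))$. A minimal element of $C\setminus D$ either belongs to $A(D)$ or succeeds a member of $\max D$. $\square$

Now let $B$ be any inextendible antichain and let $N>0$. Define

$$R_B(p)=\sum_{y\in\mathrm{IPast}(p)}\nu_B(y),\qquad B^{(N)}=A\big(\{p\in C:R_B(p)\le N\}\big).\tag{2}$$

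Thus $R_B(p)$ counts the pairs $x\preceq y$ lying between $B$ and $p$. We call $B^{(N)}$ the *smoothed antichain*. Its definition uses only the order and the number $N$.

## 4 Continuum Results

**Relations on a Manifold:** Give $\Sigma$ a real analytic structure and a real analytic Riemannian metric $h$, with distance $d_h$. Such metrics are uniformly dense among continuous ones, by Whitney's analytic embedding theorem and polynomial approximation.

Put $\varepsilon=1/200$. Choose $r_0>0$ so that, for $r\le r_0$, balls of radius at most $4r$ are strongly convex, and normal coordinates on them change distances by at most $\varepsilon r$.

An *$r$-relation* is a relation $\sim$ between finite sets $X$ and $Y$, whose members have positions in $\Sigma$, such that:

1. every point of $\Sigma$ is within $\varepsilon r$ of a member of $X$ and of a member of $Y$;
2. $d_h(x,y)\le(1-\varepsilon)r\ \Rightarrow\ x\sim y\ \Rightarrow\ d_h(x,y)\le(1+\varepsilon)r$.

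Nothing is assumed about pairs at intermediate distances.

**Lemma 1.** *Let $r\le r_0$. Suppose that an $r$-relation remains an $r$-relation when $x_0\in X$ is deleted. Then the link of $x_0$ in $\mathcal D_X$ is collapsible.*

**Proof.** Take $r$ as the unit of length and use normal coordinates centred at $x_0$. Let $Y_0$ be the set of neighbours of $x_0$, and let $X_0=\{x\in X\setminus\{x_0\}:|x|\le2+2\varepsilon\}$. The link is the complex $\mathcal D_{X_0}$ of the relation restricted to $X_0\times Y_0$.

We delete the members of $X_0\sqcup Y_0$ of norm greater than $2/5$, in order of decreasing norm. Let $z$ be the next one. By density, there is a member $z'\neq x_0$ on the same side as $z$ within $\varepsilon$ of the point $\frac78z$. Then $|z'|\le\frac78|z|+\varepsilon<|z|$. If $z\in Y_0$, then also $|z'|\le\frac78(1+\varepsilon)+\varepsilon<1-\varepsilon$, so $z'\in Y_0$. In either case $z'$ belongs to $X_0\sqcup Y_0$ and has not yet been deleted.

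Any remaining neighbour $w$ of $z$ has $|w|\le|z|$ and $|w-z|\le1+2\varepsilon$. Therefore

$$\big|w-\tfrac78z\big|^2=\tfrac78|w-z|^2+\tfrac18|w|^2-\tfrac7{64}|z|^2\le\tfrac78(1.01)^2+\tfrac1{64}(2.01)^2<(0.98)^2.$$

It follows that $d_h(w,z')\le0.98+2\varepsilon<1-\varepsilon$, so $w$ is a neighbour of $z'$.

Consequently, deleting $z$ leaves the complex unchanged if $z\in Y_0$ or if $z$ has no remaining neighbour. Otherwise the link of $z$ is a cone with apex $z'$, and the deletion is a collapse by (H1).

At the end both sides are nonempty, by density, and all remaining pairs are within distance $4/5$. The remaining complex is therefore a simplex. $\square$

**Theorem 1.** *For every $r$-relation with $r\le r_0$, $\ \mathcal D_X\simeq_s\mathcal D_Y\simeq_s\Sigma$.*

**Proof.** Take a second $r$-relation, on $(X',Y')$. Extend the two to $(X\sqcup X',Y\sqcup Y')$ by relating a mixed pair when its distance is at most $r$. Delete the members of $X'$ one at a time, change sides by (H3), and then delete those of $Y'$. Every intermediate relation is an $r$-relation, so by Lemma 1 and (H1) the simple homotopy type never changes. We could equally have deleted $X$ and $Y$. Hence all $r$-relations have the same type, and it suffices to examine one.

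Let $X'$ be a finite $\varepsilon r$-dense set. Let $Y'$ consist of a copy of $X'$ and one point from each nonempty intersection of the closed $r$-balls centred on $X'$. Relate points at distance at most $r$. Then $\mathcal D_{X'}$ is the nerve of these balls, whose nonempty intersections are convex and hence contractible. The balls are semianalytic, so they are subcomplexes of a triangulation of $\Sigma$ [22]. Now apply (H2). $\square$

**Collars:** Fix $\eta=\eta(d)\in(0,10^{-3}]$, small enough for the proof of Lemma 4 below. A *collar* is an open set $U\subset M$ with $C^1$ coordinates $(s,x)\in(-\delta,\delta)\times\Sigma$, together with an analytic metric $h$ on $\Sigma$. We require that the slices be Cauchy surfaces, that $\partial_s$ be future directed, and that for every tangent vector $v$

$$\big|g(v,v)-(-ds^2+h)(v,v)\big|\le\eta\,(ds^2+h)(v,v).\tag{3}$$

A collar is causally convex, and its volume element is $(1+O(\eta))\,ds\,d\mathrm{vol}_h$. For $p,q\in U$, write $d_h(p,q)$ for the distance between their $\Sigma$ components, and put $\Delta s=s(q)-s(p)$. Integrating (3) along curves gives

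$$d_h(p,q)\le(1-2\eta)\Delta s\ \Rightarrow\ q\in J^+(p)\ \Rightarrow\ d_h(p,q)\le(1+2\eta)\Delta s.\tag{4}$$

**Lemma 2.** *Every $C^1$ spacelike Cauchy surface $S$ is the zero slice of an arbitrarily thin collar. Suppose also that $S$ is a level set of a $C^1$ function $G$ with past timelike gradient. Then the collar can be chosen so that, for some $\alpha>0$ and $L\ge1$,*

$$\partial_sG\ge\alpha,\qquad|d_xG|_h\le\alpha\eta/4,\qquad\mathrm{dist}(p,q)\le L\big(|\Delta s|+d_h(p,q)\big)\quad\text{on }U.\tag{5}$$

**Proof.** Identify $S$ with $\Sigma$ along $\partial_t$. Let $s$ be the flow parameter of a smooth vector field which approximates the future unit normal of $S$, and let $h$ approximate the induced metric. For good enough approximations (3) holds on $S$ with $\eta/2$ in place of $\eta$. By compactness, the flow is an embedding and (3) holds for $|s|\le\delta$, if $\delta$ is small.

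The coordinate $s$ increases strictly along causal curves in this compact region, and an inextendible causal curve cannot stay in it. Each passage therefore crosses all slices. There is exactly one passage, since $S$ is Cauchy. So every slice is Cauchy.

On $S$ we have $d_xG=0$ and $\partial_sG>0$. Hence (5) follows by continuity and compactness after decreasing $\delta$. $\square$

**Volume Functions:** For a continuous, compactly supported $\varphi\ge0$, put

$$G_\varphi(p)=\int_{J^-(p)}\varphi\,d\mathrm{vol}.$$

On a globally hyperbolic spacetime, $G_\varphi$ is $C^1$. Its gradient is past timelike at $p$ whenever $\partial J^-(p)$ meets $\{\varphi>0\}$, and in particular when $\varphi(p)>0$ [15, Lemma 3.3 and the preceding paragraph].

Fix $T>0$ and let $K=\{-T\le t\le T+2\}$. By compactness there is a $\Lambda$ with the following property. If $p\in K$, $\sigma$ is small and $\mathrm{dist}(p,q)\le\sigma$, then $q$ lies causally between the points $p^\pm$ obtained by shifting $t(p)$ by $\pm\Lambda\sigma$.

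Take $\chi\ge0$ continuous and compactly supported, with $\chi=1$ on $K$. The *shell* $K\cap J^-(p^+)\setminus J^-(p^-)$ has volume at most $G_\chi(p^+)-G_\chi(p^-)\le b_0\sigma$, for a constant $b_0$. Increasing $b_0$ to cover distant pairs, we obtain

$$\mathrm{vol}\big(K\cap(J^-(p)\,\triangle\,J^-(q))\big)\le b_0\,\mathrm{dist}(p,q)\qquad(p,q\in K).\tag{6}$$

For a Borel set $F$ with $\{t\ge T+1\}\subset F\subset\{t\ge-T\}$, let $V_F(y)=\mathrm{vol}(J^-(y)\cap F)$. By (6), these functions are bounded and uniformly Lipschitz on $K$. Their closure $\mathcal V$ in the supremum norm is therefore compact.

Each $\varphi\in\mathcal V$ vanishes on $t=-T$. Extend it by zero to the past, and continuously with compact support and nonnegative values to the future. The values of $G_\varphi$ on $K$ do not depend on the extension. With $\varphi_*=V_{\{t\ge T+1\}}$, set

$$\lambda_0=\min_{t(p)=T+2}G_{\varphi_*}(p)>0.\tag{7}$$

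**Lemma 3.** *Let $\varphi\in\mathcal V$ and $0<\lambda<\lambda_0$. Then $K\cap\{G_\varphi=\lambda\}$ is a $C^1$ spacelike Cauchy surface in the interior of $K$, on which $\nabla G_\varphi$ is past timelike.*

**Proof.** The function $\varphi$ is nondecreasing along causal curves in $K$. So $G_\varphi(p)>0$ implies $\varphi(p)>0$, and the gradient is past timelike there. Also $G_\varphi=0$ on $t=-T$, while $G_\varphi\ge\lambda_0$ on $t=T+2$ because $\varphi\ge\varphi_*$. Every inextendible causal curve thus takes the value $\lambda$ exactly once in $K$. $\square$

## 5 The Correspondence

We first treat antichains which are nearly flat in a collar, and then show that the rule (2) produces such antichains.

Let $\kappa$ be $1/d$ times the volume of the unit ball in $\mathbb R^{d-1}$. This is the volume of a Minkowski cone of unit height. Put

$$\ell=(\kappa\rho)^{-1/d},\qquad r=n^{1/d}\ell.$$

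Fix a collar. Decrease $r_0$ so that $r_0<\delta/20$ and so that $h$-balls of radius up to $100r_0/\eta$ have their Euclidean volume to within a factor $1\pm\eta$. We assume $r\le r_0$, which is a condition of the form $n\le c\rho$.

Partition $\Sigma$ into the Voronoi regions of a maximal $\eta r$-separated set. A *cell* at scale $r$ is the product of one of these regions with an interval $[j\eta r,(j+1)\eta r)\subset(-\delta,\delta)$, $j\in\mathbb Z$. A cell is *regular* if its number of elements is within a factor $1\pm\eta$ of the mean. That mean is at least a dimensional constant times $n$, so (1) gives

$$\mathbb P(\text{a given cell is irregular})\le2e^{-c_dn}.\tag{8}$$

There are at most $b\rho$ cells at each scale. Summing over $n$, for any $n_1\geq 1$ we have

$$\mathbb P(\text{some cell is irregular for some }n_1\le n\le c\rho)\le b\rho\,e^{-c_dn_1}.\tag{9}$$

We set $\beta_d=2/c_d$, with $c_d$ as in (8).

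Let $f:\Sigma\to[-\delta/2,\delta/2]$ be $\eta$-Lipschitz. Define the height $u=s-f(x)$ on $U$, and put $u=\pm\infty$ to the future and past of $U$. Since $|\Delta u-\Delta s|\le\eta\,d_h$, (4) gives

$$d_h(p,q)\le(1-4\eta)\Delta u\ \Rightarrow\ q\in J^+(p)\ \Rightarrow\ d_h(p,q)\le(1+4\eta)\Delta u.\tag{10}$$

In particular $u$ is nondecreasing along causal curves. We call $f$ *regular* if every cell meeting $\{|u|\le3r\}$ is regular.

Two points of a cell have $d_h\le2\eta r$ and $|\Delta u|\le2\eta r$, and regular cells are nonempty. Looking in the cells at height $5\eta r$ directly above and below a point, we obtain from (10):

$(*)$ If $f$ is regular and $|u(p)|\le2r$, then each of $J^+(p)$ and $J^-(p)$ contains an element whose height differs from $u(p)$ by between $3\eta r$ and $7\eta r$.

**Claim 3.** *Let $f$ be regular, and let $D$ be a past set with $C\cap\{u<-\eta r\}\subset D\subset\{u\le\eta r\}$. Then $A(D)$ is an inextendible antichain contained in $\{|u|\le8\eta r\}$.*

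**Proof.** The set $D$ is bounded, so Claim 2 applies. An element with $u<-8\eta r$ lies in the causal past of a point with $-r\le u<-8\eta r$. By $(*)$ it precedes an element of $D$, so it is not in $A(D)$. In the same way, an element with $u>8\eta r$ succeeds an element outside $D$, so it is not minimal in $C\setminus\mathrm{Past}(D)$. $\square$

**Lemma 4.** *If $f$ is regular, then every inextendible antichain $A\subset\{|u|\le8\eta r\}$ satisfies $\mathcal N_n(A)\simeq_s\Sigma$.*

**Proof.** Take $r$ as the unit of length, so that $\kappa\rho=n$. We show that the order between $A$ and $\mathsf M_n(A)$ is an $r$-relation, with positions given by the coordinate $x$.

*The antichain is dense.* Every element of $\mathrm{IFut}(A)$ has $u\ge-8\eta$. By inextendibility, every element with $u>8\eta$ is in $\mathrm{Fut}(A)$. Given $x\in\Sigma$, the cell at height $11\eta$ over $x$ contains an element with $9\eta\le u\le13\eta$. This element succeeds some $a\in A$, and (10) gives $d_h(a,x)=O(\eta)$.

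*Counting measures height.* Let $p$ be a point with $0\le u(p)\le2$, and consider the cones

$$\Gamma_\pm=\{q:\ \mp13\eta\le u(q)\le u(p)\pm13\eta-d_h(p,q)\}.$$

By (10), a cell meeting $J^-(p)\cap\{u\ge-8\eta\}$ lies in $\Gamma_+$. Likewise, a cell meeting $\Gamma_-$ lies in $J^-(p)\cap\{u>8\eta\}$. All these cells are regular, so

$$(1-\eta)\rho\,\mathrm{vol}(\Gamma_-)\le\nu_A(p)\le(1+\eta)\rho\,\mathrm{vol}(\Gamma_+).$$

The change of coordinate from $s$ to $u$ preserves product measure. Integrating the volumes of $h$-balls, we find

$$\nu_A(p)=n\big(u(p)^d+O(\eta)\big).$$

Since $\nu_A$ is nondecreasing along causal curves, there is a $k=k(d)$ such that $\nu_A\le n$ wherever $u\le1-k\eta$, and $\nu_A>n$ wherever $u\ge1+k\eta$.

*The maximal elements are level and dense.* By $(*)$, an element of $\mathsf T_n(A)$ with $u\le1-(k+7)\eta$ has a successor in $\mathsf T_n(A)$. Hence $u=1+O(\eta)$ on $\mathsf M_n(A)$. Given $x\in\Sigma$, the cell at height $1-(k+2)\eta$ over $x$ contains an element $e\in\mathsf T_n(A)$. Only finitely many elements of $\mathsf T_n(A)$ succeed $e$, so $e\preceq m$ for some $m\in\mathsf M_n(A)$. By (10), $d_h(m,x)=O(\eta)$.

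*The relation.* For $a\in A$ and $m\in\mathsf M_n(A)$ we have $\Delta u=1+O(\eta)$. So (10) becomes

$$d_h(a,m)\le1-O(\eta)\ \Rightarrow\ a\prec m\ \Rightarrow\ d_h(a,m)\le1+O(\eta).$$

Choose $\eta(d)$ so that all the $O(\eta)$ terms above are at most $\varepsilon$. We then have an $r$-relation with $X=A$, $Y=\mathsf M_n(A)$ and $\mathcal D_Y=\mathcal N_n(A)$. Theorem 1 applies. $\square$

**Note:** Section 5 of [5] uses the nerve of the sets $\mathrm{Fut}(A)\cap\mathrm{IPast}(m)$. This amounts to taking $X=\min\mathrm{Fut}(A)$. That set lies in $\{|u|\le15\eta r\}$ by $(*)$, and it is dense by the first step above. So Lemma 4 covers this nerve too.

Taking $f=0$ and using Lemma 2, Claim 3 and (9), we obtain a first correspondence.

**Corollary 1.** *Let $S$ be a $C^1$ spacelike Cauchy surface and let $A_S=A(C\cap J^-(S))$. With probability at least $1-b/\rho$, $\ \mathcal N_n(A_S)\simeq_s\Sigma$ for all $\beta_d\log\rho\le n\le c\rho$.*

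This antichain still refers to the embedding. We now turn to (2). A *seed* is any inextendible antichain contained in $\{|t|\le T\}$. It may depend on the sprinkling in an arbitrary way. For a seed $B$ put $V_B(y)=\mathrm{vol}(J^-(y)\cap J^+(B))$.

**Claim 4.** *Fix $\zeta>0$. For large $\rho$, with probability at least $1-e^{-c\rho}$, every seed satisfies $V_B\in\mathcal V$ and $\sup_K|\nu_B/\rho-V_B|\le\zeta$.*

**Proof.** Fix a small $\sigma$. Divide $K$ into finitely many boxes of positive volume, each the product of a $t$-interval of length $\sigma$ with a member of a partition of $\Sigma$ of mesh at most $\sigma$. By (1), with the stated probability every box has a count within a factor $1\pm\sigma$ of its mean.

If two boxes in one column are separated by more than $\Lambda\sigma$, every point of the lower precedes every point of the upper. So in each column, the number of boxes meeting both $J^-(y)$ and its complement is bounded independently of $\sigma$ and $y$. The same is true of $J^+(B)$. These boxes have total volume at most $b\sigma$. The error in $\nu_B/\rho$ is therefore at most a constant times $\sigma$, uniformly in $y$ and $B$, and we choose $\sigma$ to make it at most $\zeta$.

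All boxes are nonempty, so every point with $t=T+1$ has an element with $t>T$ in its past. That element is related to $B$ and must succeed it. Hence $\{t\ge T+1\}\subset J^+(B)$, and $V_B\in\mathcal V$. $\square$

This estimate is far too coarse to locate a level set of $R_B$ to within $r$. However, Lemma 4 needs only the *slope* of that level set, and the slope is controlled by increments. Put

$$\widehat G_\varphi(p)=\frac1\rho\sum_{y\in\mathrm{IPast}(p)}\varphi(y),\qquad\theta(p,q)=\mathrm{dist}(p,q)+\ell.$$

**Claim 5.** *Fix $\varphi\in\mathcal V$ and $\zeta>0$. For large $\rho$, with probability at least $1-e^{-c\rho^{1/3}}$, all $p,q\in K$ satisfy*

$$\big|(\widehat G_\varphi-G_\varphi)(q)-(\widehat G_\varphi-G_\varphi)(p)\big|\le\zeta\,\theta(p,q),$$

$$\big|C\cap K\cap(J^-(p)\,\triangle\,J^-(q))\big|\le3b_0\rho\,\theta(p,q).$$

**Proof.** Let $\sigma=\rho^{-2/3}$, which is $o(\ell)$ because $d\ge2$. Choose a $\sigma$-dense subset of $K$ with at most $b\sigma^{-d}$ points.

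For a pair of these points, (6) and (1) give the two bounds with $\zeta/2$ and $2b_0$ in place of $\zeta$ and $3b_0$. The failure probability is at most $4e^{-c\rho\theta}\le4e^{-c\rho\ell}$, and $\rho\ell\ge c\rho^{1/2}$. Again by (1), the shell of each chosen point contains at most $2b_0\rho\sigma$ elements, except with probability $2e^{-c\rho^{1/3}}$. There are only polynomially many of these events.

When they all hold, replace $p$ and $q$ by nearby chosen points. This changes $\theta$, $G_\varphi$, $\widehat G_\varphi$ and the count divided by $\rho$ by at most $b\sigma=o(\ell)$. The claim follows. $\square$

Fix $0<\lambda_1<\lambda_2<\lambda_0$, and put $I=[\lambda_1,\lambda_2]$ and $\gamma=(\lambda_2-\lambda_1)/2$.

**Lemma 5.** *There is a finite family of collars, independent of $\rho$, for which the following holds with probability at least $1-e^{-\rho^{1/4}}$ when $\rho$ is large. For every seed $B$ and every $N\in\rho^2I$, some collar $U$ of the family satisfies:*

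1. *$R_B(q)>R_B(p)$ whenever $p,q\in U$ and $\Delta s>\eta\,(d_h(p,q)+\ell)$;*
2. *$R_B<N$ on $s=-\delta/4$, and $R_B>N$ on $s=\delta/4$;*
3. *$|R_B-N|\le\gamma\rho^2$ on $U$.*

**Proof.** Set $b_1=1+6b_0$ and $b_2=b_1(\operatorname{diam}K+1)$. For each $(\varphi,\lambda)\in\mathcal V\times I$, Lemmas 2 and 3 give a collar $U\subset K$ of $\{G_\varphi=\lambda\}$ on which (5) holds and $|G_\varphi-\lambda|\le\gamma/2$. Choose $\zeta=\zeta(\varphi,\lambda)>0$ with

$$b_1L\zeta\le\alpha\eta/4,\qquad(b_2+1)\zeta<\min(\alpha\delta/4,\ \gamma/2).\tag{11}$$

Finitely many of the neighbourhoods $\{\|\varphi'-\varphi\|_\infty<\zeta,\ |\lambda'-\lambda|<\zeta\}$ cover the compact set $\mathcal V\times I$. Their collars form our family. Apply Claim 5 to each of the corresponding pairs $(\varphi,\zeta)$, and Claim 4 with the least of these $\zeta$.

Given $B$ and $N$, choose a neighbourhood containing $(V_B,N/\rho^2)$. Then $|\nu_B/\rho-\varphi|\le2\zeta$ on $K$. Write $\widehat R=R_B/\rho^2$. Only elements of the symmetric difference of the two pasts contribute to $\widehat R(q)-\widehat R(p)$. So replacing $\nu_B/\rho$ by $\varphi$ changes this difference by at most $6b_0\zeta\theta$, and

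$$\big|(\widehat R-G_\varphi)(q)-(\widehat R-G_\varphi)(p)\big|\le b_1\zeta\,\theta(p,q).\tag{12}$$

Both functions vanish almost surely on $t=-T$, so $|\widehat R-G_\varphi|\le b_2\zeta$ on $K$. With (5) and (11), this proves statements 2 and 3. For statement 1, (5), (11) and (12) give

$$\widehat R(q)-\widehat R(p)\ \ge\ \alpha\Delta s-\frac{\alpha\eta}4d_h-\frac{\alpha\eta}4(\Delta s+d_h+\ell)\ \ge\ \frac\alpha2\big(\Delta s-\eta(d_h+\ell)\big)>0.\qquad\square$$

We can now prove the main result.

**Theorem 2.** *Fix $T>0$ and $0<\lambda_1<\lambda_2<\lambda_0$, with $\lambda_0$ as in (7). For all large $\rho$ and all $n_1\ge1$, the following holds with probability at least*

$$1-b\rho\,e^{-c_dn_1}-e^{-\rho^{1/4}}.$$

*For every inextendible antichain $B\subset\{|t|\le T\}$, every $N\in[\lambda_1\rho^2,\lambda_2\rho^2]$ and every $n_1\le n\le c\rho$, the set $B^{(N)}$ is an inextendible antichain and*

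$$\mathcal N_n\big(B^{(N)}\big)\simeq_s\Sigma.$$

*In particular the nerve is homotopy equivalent to $M$. For $n_1=\beta_d\log\rho$ the failure probability is at most $b/\rho$.*

**Proof.** Work on the event of Lemma 5, and suppose that all cells are regular in every collar of the family, for all $n$ in the stated range. By (9), this has the required probability.

Given $B$ and $N$, take the collar supplied by Lemma 5 and define

$$f_0(x)=\sup\{s:R_B(s,x)\le N\}\in[-\delta/4,\delta/4].$$

Compare a point just above $(f_0(x'),x')$, where $R_B>N$, with a point just below $(f_0(x),x)$, where $R_B\le N$. Statement 1 gives

$$f_0(x)-f_0(x')\le\eta\,(d_h(x,x')+\ell).$$

So $f(x)=\inf_{x'}\big(f_0(x')+\eta\,d_h(x,x')\big)$ is $\eta$-Lipschitz, with $|f|\le\delta/4$ and $f\le f_0\le f+\eta\ell$.

Since $\ell\le r$, the past set $D=\{p\in C:R_B(p)\le N\}$ contains $C\cap\{u<0\}$ and lies in $\{u\le\eta r\}$. Claim 3 and Lemma 4 now apply to $A(D)=B^{(N)}$. $\square$

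**Corollary 2.** *Suppose that $d\le3$, or that $d=4$ and $\Sigma$ is orientable. On the event of Theorem 2, $\Sigma$ is the only closed manifold, up to diffeomorphism, with the simple homotopy type of $\mathcal N_n(B^{(N)})$. The nerve thus determines $M=\mathbb R\times\Sigma$ up to diffeomorphism.*

**Proof.** Homology determines the dimension and orientability of a closed manifold. Apply the classification of curves and surfaces, or (H4). $\square$

For example, the nerve distinguishes the lens spaces $L(7,1)$ and $L(7,2)$, although they are homotopy equivalent.

## 6 The Smallest Thickening

The obstruction at small $n$ is an element whose near future is empty.

**Lemma 6.** *There are $\gamma_d,\beta_d'>0$ with the following property. Put $H=(\gamma_d\log\rho/\rho)^{1/d}$. With probability tending to one, a given collar $U$ contains an element $a$ with $s(a)\le0$ such that $a$ is an isolated vertex of $\mathcal N_n(A(D))$ for all $1\le n\le\beta_d'\log\rho$ and all bounded past sets $D$ satisfying*

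$$a\in D,\qquad D\cap\{q\in U:s(q)\ge H/20,\ d_h(a,q)\le3H\}=\emptyset.\tag{13}$$

**Proof.** For $z\in\Sigma$ consider the regions

$$Z=\{|s|\le H,\ d_h(x,z)\le2H\},\qquad Q=\{-\eta H\le s\le0,\ d_h(x,z)\le\eta H\},$$

$$W=\{0<s\le H,\ d_h(x,z)\le s+H/20\}.$$

Let $E_z$ be the event that $Q$ contains an element, that $W$ contains none, and that every cell at scale $H$ contained in $(Z\cap\{s>0\})\setminus W$ is regular.

These three conditions concern disjoint regions and are independent. The first and third have probability tending to one, because $\rho H^d\to\infty$ and the number of cells is bounded. The second has probability at least $e^{-b_d\rho H^d}$, which equals $\rho^{-1/4}$ for a suitable $\gamma_d$.

For large $\rho$ there are at least $cH^{1-d}\ge\rho^{1/3}$ points $z$ at mutual distance $5H$ or more. Their events are independent, so one of them occurs with probability tending to one.

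Suppose $E_z$ occurs. Let $a$ be a maximal element of $C\cap\{s\le0\}$ in the inclusive future of an element of $Q$. By (4), $d_h(a,z)\le3\eta H$ and $J^+(Q)\cap\{0<s\le H\}\subset W$. Any element $p\succ a$ therefore lies beyond the slice $s=H$. A causal curve from $a$ to $p$ crosses that slice at a point $p'$ with $d_h(p',z)\le(1+5\eta)H$.

Move the $\Sigma$ component of $p'$ radially away from $z$ by $H/2$, reaching $x''$, and take the cell containing $(H/10,x'')$. Its points have $|s-H/10|\le\eta H$. They lie at distance between $0.49H$ and $1.51H$ from $z$, and within $0.51H$ of $p'$. So the cell lies in $Z\setminus W$ and is regular. It lies in $J^-(p)$ by (4), and it is disjoint from $D$ by (13).

For a suitable $\beta_d'$, this cell contains more than $\beta_d'\log\rho$ elements. It follows that $p\notin D$. As $p$ was any successor of $a$, we get $a\in\max D\subset A(D)$. By Claim 2, also $\nu_{A(D)}(p)>\beta_d'\log\rho$. Thus $a$ is maximal in $\mathsf T_n(A(D))$, and its shadow $\{a\}$ meets no other shadow. $\square$

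A complex with an isolated vertex is a point or is disconnected, so it is not homotopy equivalent to $\Sigma$. The next theorem therefore shows that $\log\rho$ is the correct order in both Corollary 1 and Theorem 2.

**Theorem 3.** *With probability tending to one as $\rho\to\infty$:*

*(a) for a fixed $C^1$ spacelike Cauchy surface $S$, the nerve $\mathcal N_n(A_S)$ has an isolated vertex for all $1\le n\le\beta_d'\log\rho$;*

*(b) for every seed $B$ there is an $N\in[\lambda_1\rho^2,\lambda_2\rho^2]$ for which the same is true of $\mathcal N_n(B^{(N)})$.*

**Proof.** For (a), apply Lemma 6 in a collar of $S$, with $D=C\cap J^-(S)$.

For (b), apply Lemma 6 in each collar of Lemma 5. Given $B$, take the collar belonging to the midpoint of $\rho^2I$ and its element $a$, and set $N=R_B(a)$. Statement 3 of Lemma 5 gives $N\in\rho^2I$. Statement 2, applied to this $N$, shows that $D=\{p\in C:R_B(p)\le N\}$ is bounded. Since $H/20>\eta(3H+\ell)$ for large $\rho$, statement 1 in the original collar gives (13). $\square$

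The defects of Lemma 6 are sparse, and an antichain which is free to bend can avoid all irregular cells.

**Theorem 4.** *There is an $n_0$, depending only on $d$, with the following properties.*

*(a) With probability tending to one as $\rho\to\infty$, for every $n_0\le n\le c\rho$ there is an inextendible antichain $A$ with $\mathcal N_n(A)\simeq_s\Sigma$.*

*(b) Let $g=-dt^2+h$, where $(\Sigma,h)$ is connected and complete, with bounded sectional curvature and positive injectivity radius, but need not be compact. Fix $\rho$ and $n_0\le n\le c\rho$. Almost surely there is an inextendible antichain $A$ for which $\mathcal N_n(A)$ is homotopy equivalent to $\Sigma$.*

**Proof.** (a) By Corollary 1 we may assume $n\le\beta_d\log\rho$. Fix a collar. By Claim 3 and Lemma 4, with $D=C\cap\{u\le0\}$, it suffices to find a regular $f$. We use the path argument of [17].

Put $w=2r/\eta$, and let $\{z_i\}$ be a maximal $w$-separated subset of $\Sigma$. Call distinct indices $i,i'$ *adjacent* if $d_h(z_i,z_{i'})\le3w$. For integers $0\le k\le k_*=\lfloor\delta/(4r)\rfloor$, the *block* $(i,k)$ is

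$$\{|s-kr|\le5r,\ d_h(x,z_i)\le w\}.$$

It is *bad* if it meets an irregular cell. By (8) this has probability at most $\pi_n=b_de^{-c_dn}$. Comparing volumes of balls gives a $J=J(d)$ such that each index has fewer than $J$ adjacent indices, and each block shares cells with fewer than $J$ others. Any $j$ distinct blocks thus include at least $j/J$ independent ones.

An *admissible path* starts at level $0$. From $(i,k)$ it may rise to $(i,k+1)$ if $(i,k)$ is bad and $k<k_*$. If $k\ge1$, it may always descend to $(i',k-1)$ with $i'$ adjacent to $i$.

If $(i,k)$ can be reached, it can be reached by a self-avoiding path. Such a path with $j$ rises has $2j-k$ steps and uses $j$ distinct bad blocks. Counting paths backwards from $(i,k)$, we obtain

$$\mathbb P\big((i,k)\text{ can be reached}\big)\le\sum_{j\ge k}J^{2j}\pi_n^{\,j/J}\le2^{1-k}\tag{14}$$

for $n\ge n_0(d)$. There are at most $b\rho$ indices, and $k_*\ge\rho^{1/(2d)}$ for large $\rho$. So with probability tending to one, level $k_*$ is not reached for any of our values of $n$.

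Let $k_i$ be the highest level reached over $i$. The block $(i,k_i)$ is not bad, and $|k_i-k_{i'}|\le1$ for adjacent indices.

For arbitrary $i\ne i'$, divide a shortest geodesic from $z_i$ to $z_{i'}$ into pieces of length at most $w$. Replacing the division points by nearest members of $\{z_i\}$ gives a chain of equal or adjacent indices. Hence

$$|k_i-k_{i'}|\,r\le\big\lceil d_h(z_i,z_{i'})/w\big\rceil\,r\le\eta\,d_h(z_i,z_{i'}).$$

So $f(x)=\inf_i\big(k_ir+\eta\,d_h(x,z_i)\big)$ is $\eta$-Lipschitz with $f(z_i)=k_ir$. Within distance $w$ of $z_i$ we have $|f-k_ir|\le2r$. Thus $|f|\le\delta/2$, and the blocks $(i,k_i)$ cover $\{|u|\le3r\}$. Hence $f$ is regular.

(b) Use all of $M$ as the collar, with $s=t$ and $\delta=k_*=\infty$. The geometric hypotheses provide a uniform $r_0$. By (14) and the Borel–Cantelli lemma, every $k_i$ is almost surely finite. We obtain a regular $f$ as before, and its graph is a Cauchy surface. The estimates in Claim 3 and Lemma 4 are local, so they give an $r$-relation whose two sides are now locally finite.

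It remains to replace Theorem 1. The proof of Lemma 1 involves only finitely many points, and does not use analyticity. Adding the members of a second locally finite $r$-relation one at a time is therefore a sequence of expansions. The inclusion into their union is a homotopy equivalence, by compactness of spheres and discs and Whitehead's theorem. We may change sides by Dowker's theorem, which gives $\mathcal D_X\simeq\mathcal D_Y$ for infinite relations as well [8]. So all locally finite $r$-relations have one homotopy type.

For the model relation, use the open $r$-balls about a maximal $\varepsilon r$-separated set, with a witness in each nonempty intersection. The nerve theorem for open convex covers identifies this type with that of $\Sigma$. $\square$

## 7 Conclusions

The nerve of Major, Rideout and Surya carries more than the homology of spacetime, and the antichain it needs can be produced from the order. One starts with any inextendible antichain, applies (2), and thickens the result. At high density, every seed in a fixed compact region then gives the simple homotopy type of $\Sigma$, throughout the range $\beta_d\log\rho\le n\le c\rho$. For these antichains, this proves the existence of a stable range of thickenings of the kind seen numerically in [6]. Claim 1 shows that the statement is false without a modification of the seed.

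Some limitations remain. The constants have not been optimised. The smoothing parameter $N$ is macroscopic, and the permitted range of $N/\rho^2$ and the required density depend on the spacetime. Theorem 4 is an existence statement whose proof uses the embedding, and it would be useful to have a local order-theoretic rule which finds its antichains. It is also open whether the transition between Theorems 2 and 3 occurs at a sharp multiple of $\log\rho$.

## Appendix: Notation

| Symbol | Meaning |
|---|---|
| $\nu_A(p)$ | Number of elements between $A$ and $p$ |
| $\mathsf T_n(A),\ \mathsf M_n(A),\ \mathcal N_n(A)$ | Thickened antichain, its maximal elements, its nerve |
| $A(D)$ | Antichain associated with a past set $D$ |
| $R_B,\ B^{(N)}$ | Pair count and smoothed antichain, Eq. (2) |
| $\mathcal D_X,\ \mathcal D_Y$ | Dowker complexes of a relation |
| $\varepsilon,\ \eta$ | Tolerances for relations and for collars |
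| $(s,x),\ u$ | Collar coordinates, and height above the graph of $f$ |
| $\ell,\ r$ | Discreteness length and thickening length |
| $G_\varphi,\ \mathcal V$ | Weighted volume function, and the compact family of weights |
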